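\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title[Minimal Automorphism Groups]{Minimal Automorphism Groups of Countably Categorical Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

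\begin{abstract}
We address the question of Dikranjan and Megrelishvili of which oligomorphic groups are minimal. Our main result is that these groups form a complete coanalytic set, so that no Borel criterion for minimality exists. For automorphism groups of $\omega$-categorical structures with simple theory, we characterize minimality and total minimality in terms of stable embeddedness.
\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff topological group is \emph{minimal} if it carries no strictly coarser Hausdorff group topology, and \emph{totally minimal} if all its Hausdorff quotients are minimal. Compact groups have both properties, and so do some very large groups. By a theorem of Gaughan \cite{Gau}, the infinite permutation group $S_\infty$ is minimal. On the other hand, $\Aut(\mathbb{Q},<)$ is not, as its action on the real line shows. Both groups are \emph{oligomorphic}: they are closed subgroups of $S_\infty$ with finitely many orbits on $n$-tuples for every $n$. Equivalently, they are automorphism groups of $\omega$-categorical structures. Dikranjan--Megrelishvili \cite[Question 2.3]{DM} asked: which oligomorphic groups are minimal?

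The known general answers are sufficient conditions. Ben Yaacov--Tsankov \cite{BT} proved that the automorphism group of a stable $\omega$-categorical structure is totally minimal. Ghadernezhad--de la Nuez Gonz\'alez \cite{GN} determined the coarser group topologies for free amalgamation structures. They also proved minimality for simple $\omega$-categorical structures that are transitive, one-based, and have weak elimination of imaginaries. For a recent account of the question, and for related results on semigroup topologies, see \cite{NGMP}.

Descriptive set theory lets us ask whether a general criterion is possible at all. Following Kechris--Nies--Tent \cite{KNT}, we view the closed subgroups of $S_\infty$ as points of a standard Borel space. A criterion that quantifies only over finite tuples, formulas and open subgroups defines a Borel set in this space. For instance, Gao--Li--Li \cite{GLL} use the Ramsey property to show that extreme amenability is Borel. Our main theorem says that minimality behaves differently.

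\begin{theorem}\label{thm:main}
The minimal oligomorphic groups form a complete coanalytic set, and so do the totally minimal ones. In particular, neither class is Borel, even among transitive oligomorphic groups without algebraicity.
\end{theorem}

For simple theories, in contrast, we give a complete answer. By a \emph{sort} of $M$ we mean a finite union of orbits of $\Aut(M)$ on $M^{\eq}$.

\begin{theorem}\label{thm:simple}
Let $M$ be an $\omega$-categorical structure with simple theory, and let $G=\Aut(M)$.
\begin{enumerate}
\item[\rm (1)] Every group topology on $G$ coarser than that of pointwise convergence has a basis at the identity consisting of open subgroups.
\item[\rm (2)] $G$ is minimal if and only if every sort on which $G$ acts faithfully is stably embedded.
\item[\rm (3)] $G$ is totally minimal if and only if every sort is stably embedded.
\end{enumerate}
\end{theorem}

All sorts of a stable structure are stably embedded, so (3) contains the theorem of \cite{BT} for classical structures. We also remove one-basedness from the result of \cite{GN} quoted above.

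\begin{corollary}\label{cor:wei}
If $M$ is $\omega$-categorical, simple and transitive, and has weak elimination of imaginaries, then $\Aut(M)$ is totally minimal.
\end{corollary}

The proof of Theorem~\ref{thm:main} adapts the strategy of Gao--Li--Li \cite{GLL}. They code a countable linear order into the parameters of a Fra\"iss\'e class and read it off from the automorphism group. To control the open subgroups, they combine Neumann's lemma with a free amalgamation argument going back to Slutsky \cite{Slu}. We apply the same two tools to the identity neighborhoods of an arbitrary coarser topology. The resulting group is minimal exactly when the coded order is scattered. Both of our theorems use the types of pairs of copies of the structure. This is Uspenskij's method of proving minimality through the Roelcke compactification \cite{Usp}, in the model-theoretic form given to it in \cite{BT}.

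The paper proceeds as follows. In Section~\ref{sec:2} we describe coarser topologies by equivalence relations and show that minimality is coanalytic. Section~\ref{sec:3} treats simple structures. In Section~\ref{sec:4} we attach a structure to each countable linear order and study the coarser topologies of its automorphism group. Theorem~\ref{thm:main} is derived in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Oligomorphic groups}
We refer to \cite{Hod} for model theory and Fra\"iss\'e limits. Throughout, $M$ is a countably infinite $\omega$-categorical structure in a countable language, $G=\Aut(M)$, and $\tau$ is the topology of pointwise convergence. For a finite tuple $a$, or an element $a$ of $M^{\eq}$, we write $G_a$ for its stabilizer.

We use the following standard facts. The structure $M$ is $\omega$-saturated, and finite tuples of the same type lie in the same orbit. The $G_a$-invariant relations are the $a$-definable ones. The open subgroups of $G$ are the stabilizers of elements of $M^{\eq}$. Each $G_a$ has finitely many double cosets, and hence is contained in only finitely many subgroups of $G$.

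\subsection{Weak topologies}
A \emph{weak topology} on $G$ is a group topology $\sigma\subseteq\tau$, not necessarily Hausdorff. By a \emph{$\sigma$-neighborhood} we always mean a neighborhood of the identity. The intersection of all $\sigma$-neighborhoods is a closed normal subgroup, called the \emph{kernel} of $\sigma$. For a closed normal subgroup $N$, let $\tau_N$ be the weak topology whose basic neighborhoods are the groups $G_aN$. Thus $G$ is minimal if and only if $\tau$ is its only Hausdorff weak topology, and totally minimal if and only if every weak topology is of the form $\tau_N$.

The $\sigma$-closure of a subgroup $H$ is the subgroup
$$\cl_\sigma(H)=\bigcap_W WH=\bigcap_W HW,$$
where $W$ ranges over the $\sigma$-neighborhoods. Each $\sigma$-neighborhood contains $\cl_\sigma(G_a)$ for some $a$, since it contains $WW\supseteq WG_a$ for suitable $W$ and $a$. For $\sigma=\tau_N$, the closure of $G_a$ is $G_aN$, which is $\sigma$-open. The next lemma, a version of the open mapping theorem, gives a converse.

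\begin{lemma}\label{lem:open}
Let $\sigma$ be the supremum of an upward directed family $(\sigma_i)$ of weak topologies, and let $N$ be its kernel. Suppose that $\cl_{\sigma_i}(G_a)$ is $\sigma$-open for all $i$ and all finite tuples $a$. Then $\sigma=\tau_N$, and for every $a$ there is $i$ with $\cl_{\sigma_i}(G_a)=G_aN$.
\end{lemma}

\begin{proof}
Put $H_a=\cl_\sigma(G_a)=\bigcap_i\cl_{\sigma_i}(G_a)$. Only finitely many subgroups contain $G_a$, so $H_a=\cl_{\sigma_i}(G_a)$ for some $i$. Hence the groups $H_a$ are $\sigma$-open and form a basis of $\sigma$-neighborhoods. It remains to show that $H_a\subseteq NG_a$.

Write $b\sim b'$ if $b'=hb$ for some $h\in H_b$. In this case $H_{b'}=hH_bh^{-1}=H_b$, so $\sim$ is symmetric. If $c$ is a tuple extending $b$, then $H_b\subseteq H_cG_b$, so there is $c'$ extending $b'$ with $c\sim c'$. Thus $\sim$ is a back-and-forth system. Given $g\in H_a$, we obtain $n\in G$ with $na=ga$ and $b\sim nb$ for a chain of tuples $b$ exhausting $M$. Then $n\in H_bG_b=H_b$ for all these $b$. Therefore $n\in N$ and $g\in NG_a$.
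\end{proof}

We will often apply this lemma to a family with a single member.

\begin{lemma}\label{lem:finite}
Let $\sigma$ be a weak topology and $a\in M^{\eq}$. If $Wa$ is finite for some $\sigma$-neighborhood $W$, then $\cl_\sigma(G_a)$ is $\sigma$-open.
\end{lemma}

\begin{proof}
Finitely many left cosets of $\cl_\sigma(G_a)$ cover $W$. They are $\sigma$-closed, so removing the nontrivial ones from $W$ leaves a $\sigma$-neighborhood.
\end{proof}

\subsection{Pairs of copies}
Fix a monster model $\MM$ extending $M$ elementarily. A \emph{copy} of $M$ is an elementary embedding $x\colon M\to\MM$, regarded as a tuple indexed by $M$. It extends uniquely to $M^{\eq}$. We write $m$ for the inclusion, and $xg$ for the copy $x\circ g$ when $g\in G$.

Call $W\subseteq G$ \emph{finitary} if $W=G_aWG_a$ for some finite tuple $a$. For copies $x,y$ we then define
$$\widehat W(x,y)\iff (x(a),y(a))\equiv(a,ga)\text{ for some }g\in W.$$
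This does not depend on the choice of $a$. By $\omega$-categoricity it is expressed by a formula, and every formula about a pair of copies is equivalent to one of this form. For any copies $x,y,z$ and any finite tuple $a$, there are $k,l\in G$ with $(x(a),y(a),z(a))\equiv(a,ka,kla)$. It follows that, for finitary $V,W$ and $g\in G$,
\begin{equation}\label{eq:hat}
\begin{gathered}
\widehat W(x,xg)\iff g\in W,\qquad \widehat W(x,y)\iff\widehat{W^{-1}}(y,x),\\
\widehat W(xg,yg)\iff\widehat{gWg^{-1}}(x,y),\qquad
\widehat V(x,y)\wedge\widehat W(y,z)\Longrightarrow\widehat{VW}(x,z).
\end{gathered}
\end{equation}

If $\sigma$ is a weak topology, its symmetric finitary neighborhoods form a basis, because $G_aVG_a\subseteq V^3$ whenever $G_a\subseteq V$. Write $x\mathrel{E_\sigma}y$ if $\widehat W(x,y)$ holds for all these neighborhoods $W$.

\begin{proposition}\label{prop:E}
The map $\sigma\mapsto E_\sigma$ is a bijection from the weak topologies onto the type-definable equivalence relations $E$ on copies such that $x\mathrel{E}y$ implies $xg\mathrel{E}yg$ for all $g\in G$. Moreover, $x\mathrel{E_\sigma}xg$ if and only if $g$ lies in the kernel of $\sigma$.
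\end{proposition}

\begin{proof}
The stated properties of $E_\sigma$ follow from \eqref{eq:hat}. By compactness, a finitary set $V$ is a $\sigma$-neighborhood if and only if $E_\sigma$ implies $\widehat V$. So the map is injective.

Given $E$, consider the finitary sets $V$ such that $E$ implies $\widehat V$. They contain the identity, and they form a family closed under finite intersections, inversion and conjugation. For each such $V$, compactness gives another such set $W$ for which $\widehat W(x,y)\wedge\widehat W(y,z)$ implies $\widehat V(x,z)$. Applying this to $m,mg,mgh$ shows that $WW\subseteq V$. So the family defines a weak topology $\sigma$, and $E_\sigma=E$.
\end{proof}

\subsection{Descriptive set theory}
The closed subgroups of $S_\infty$ form a standard Borel space, in which the oligomorphic groups are a Borel set; see \cite{KNT}. There are Borel maps $G\mapsto g_i\in G$, for $i\in\NN$, such that $\{g_i\colon i\in\NN\}$ is dense in $G$ \cite[Theorem 12.13]{Kec}. A coanalytic set is \emph{complete} if every coanalytic subset of a standard Borel space is its preimage under a Borel map.

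Triviality of a kernel is, on its face, a coanalytic condition. The upper bound in Theorem~\ref{thm:main} therefore needs an argument.

\begin{proposition}\label{prop:upper}
The class of minimal oligomorphic groups and the class of totally minimal oligomorphic groups are coanalytic.
\end{proposition}

\begin{proof}
In this proof $G_{(k)}$ is the stabilizer of $(0,\dots,k-1)$. A \emph{code} is a sequence $(k_n,R_n)_{n\in\NN}$ with $R_n\subseteq\NN^{k_n}$. It determines the clopen sets
$$W_n=\{g\in G\colon (g(0),\dots,g(k_n-1))\in R_n\}.$$
We require that $1\in W_n=W_n^{-1}=G_{(k_n)}W_n$ and $W_{n+1}W_{n+1}\subseteq W_n$ for all $n$, and that for all $i,n$ there is $r$ with $g_iW_rg_i^{-1}\subseteq W_n$. These requirements can be tested on the dense sequence, so they are Borel in $G$ and the code. As each $W_n$ is finitary, the last requirement extends from the $g_i$ to all elements of $G$. Hence the $W_n$ form a basis of a weak topology $\sigma$. There are only countably many finitary sets, so every weak topology has a code.

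Define
$$H^0_k=\cl_\sigma(G_{(k)})=\bigcap_nW_nG_{(k)},\qquad H^{r+1}_k=\bigcap_lH^r_lG_{(k)}.$$
Put $\sigma_0=\sigma$. Inductively, $H_k^r$ is the closure of $G_{(k)}$ in a weak topology $\sigma_r$, and the groups $H^r_l$, $l\in\NN$, form a basis of a weak topology $\sigma_{r+1}\supseteq\sigma_r$ with the same kernel $N$. The relation $g_i\in H^r_k$ is Borel in $G$ and the code. Indeed, $g_i\in H_k^{r+1}$ if and only if for every $l$ there is $j$ with $g_j\in H_l^r$ and $g_j^{-1}g_i\in G_{(k)}$, and the case of $H^0_k$ is similar. All these groups are clopen, so inclusions between them and the sets $W_n$ and $G_{(k)}$ are Borel as well.

By Lemma~\ref{lem:open}, $\sigma\neq\tau_N$ if and only if some $H^0_k$ contains no $W_n$. So the failure of total minimality is analytic.

Applied to the chain $(\sigma_r)$, the same lemma shows that for every $k$ there is $r$ with $H^r_k=G_{(k)}N$. Hence $\sigma$ is Hausdorff if and only if for every $k$ there is $r$ with $H_k^r=G_{(k)}$, which is a Borel condition. Finally, $\sigma\neq\tau$ if and only if some $G_{(k)}$ contains no $W_n$. So the failure of minimality is analytic too.
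\end{proof}

\section{The Weak Topologies of $\Aut(M)$ for Simple $M$}\label{sec:3}

In this section the theory of $M$ is simple.

\subsection{Independence and canonical bases}
A \emph{hyperimaginary} is a class of a type-definable equivalence relation. We write $c\in\dcl(e)$ if $c$ is fixed by $\Aut(\MM/e)$, and $c\in\bdd(e)$ if its orbit under this group is bounded. Nonforking independence $\ind$ extends to hyperimaginaries and satisfies symmetry, monotonicity, transitivity and extension. Also, $c\ind_ec$ implies $c\in\bdd(e)$, and a type finitely satisfiable in a model does not fork over it. The local ranks $D(\cdot,\varphi,k)$ of a partial type depend only on its set of realizations and are invariant under automorphisms. These facts and the following ones belong to the theory of Hart--Kim--Pillay \cite{HKP}; see also \cite{Cas,Wag}.

\begin{fact}\label{fact:simple}
Let $b$ be a finite tuple from $\MM$, let $e$ be a hyperimaginary, and let $P,P'$ be small models.
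\begin{enumerate}
\item[\rm (a)] If $B$ is a small set and $e\in\dcl(B)$, then $b\ind_eB$ if and only if $\tp(b/e)$ and $\tp(b/B)$ have the same local ranks for all $\varphi$ and $k$.
\item[\rm (b)] The type $\tp(b/P)$ has a canonical base $\Cb(b/P)$, which is a hyperimaginary in $\dcl(P)$. If $e\in\dcl(P)$ and $b\ind_eP$, then $\Cb(b/P)\in\bdd(e)$. If $b\ind_PP'$ and $b\ind_{P'}P$, then $\Cb(b/P)$ and $\Cb(b/P')$ are interdefinable.
\item[\rm (c)] (Independence theorem) Let $c=\Cb(b/P)$. If $f_1,f_2\in\Aut(\MM/c)$ and $f_1P\ind_cf_2P$, then the images of $\tp(b/P)$ under $f_1$ and $f_2$ have a common realization.
\end{enumerate}
\end{fact}

\subsection{Finding open subgroups}
Fix a weak topology $\sigma$. Let $E=E_\sigma$, and let $e$ be the $E$-class of $m$. It is a hyperimaginary in $\dcl(M)$ and may depend on infinitely many elements of $M$. The key point is that the invariance of $E$ under $G$ forces the relevant canonical bases to be bounded over finite tuples.

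\begin{lemma}\label{lem:cb}
Let $a$ be a finite tuple from $M$, and let $b\equiv_ea$ with $b\ind_eM$. Then $c=\Cb(b/M)$ belongs to $\bdd(e)\cap\bdd(a)$.
\end{lemma}

\begin{proof}
We have $c\in\bdd(e)$ by Fact~\ref{fact:simple}(b). For a copy $x$, put
$$Y(x)=\{y(a)\colon y\mathrel{E}x\}.$$
This is the orbit of $x(a)$ over the $E$-class of $x$. The condition $u\in Y(x)$ is type-definable in $u$ and $x$. We have $b\in Y(m)$, and by Proposition~\ref{prop:E} also $b\in Y(mg)$ for every $g\in G_a$.

Choose $m'\equiv_am$ with $m'\ind_aM$. The type $\tp(m'/M)$ is finitely satisfiable in $\{mg\colon g\in G_a\}$. Indeed, a formula of this type mentions only a finite subtuple $m'(d)$, and we may assume that it isolates $\tp(d/a)$. It is realized in $M$, and hence by $gd$ for some $g\in G_a$.

Extend $\tp(m'/M)$ to a complete type over $Mb$ that is finitely satisfiable in the same set. Let $m_1$ realize it, and let $M_1$ be the range of $m_1$. Then
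$$M_1\ind_aM,\qquad b\ind_MM_1,\qquad b\in Y(m_1).$$
By transitivity $b\ind_eMM_1$, so $\tp(b/MM_1)$ has the same local ranks as $Y(m)$. Let $e_1$ be the $E$-class of $m_1$. The set of realizations of $\tp(b/e_1)$ is $Y(m_1)$, which is an automorphic image of $Y(m)$ and so has the same local ranks. By Fact~\ref{fact:simple}(a) we get $b\ind_{e_1}MM_1$, and therefore $b\ind_{M_1}M$.

Now Fact~\ref{fact:simple}(b) gives $c\in\dcl(M)\cap\dcl(M_1)$. Since $M_1\ind_aM$, it follows that $c\ind_ac$. Hence $c\in\bdd(a)$.
\end{proof}

\begin{proposition}\label{prop:sub}
For every symmetric finitary $\sigma$-neighborhood $W$, the set $W^5$ contains a $\sigma$-open subgroup.
\end{proposition}

\begin{proof}
Choose $a$ with $W=G_aWG_a$, and take $b$ and $c$ as in Lemma~\ref{lem:cb}. We first claim that
\begin{equation}\label{eq:four}
y\equiv_cm\ \Longrightarrow\ \widehat{W^4}(m,y).
\end{equation}
For a copy $x$, the set $B(x)=\{v(a)\colon\widehat W(x,v)\}$ is defined by a fixed formula with parameter $x(a)$. We have $b\in Y(m)\subseteq B(m)$. Given $y\equiv_cm$, choose $z\equiv_cm$ independent from the pair $(m,y)$ over $c$. By the independence theorem, $B(z)$ meets both $B(m)$ and $B(y)$. The relation $\widehat W(x,v)$ depends only on $x(a)$ and $v(a)$. So there is a copy $v$ with $\widehat W(m,v)$ and $\widehat W(z,v)$, and \eqref{eq:hat} gives $\widehat{W^2}(m,z)$. Likewise $\widehat{W^2}(z,y)$, and \eqref{eq:four} follows.

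Let $X$ be the orbit of $a$ under $\Aut(\MM/c)$. We check that $X$ is definable. Say that two tuples of the length of $a$ are related if they have the same type over each conjugate of $c$ over $a$. This equivalence relation is invariant over $a$, so it is definable by $\omega$-categoricity. It has boundedly many classes because $c\in\bdd(a)$, and so it has finitely many. The set $X$ is a union of classes.

Let $t$ be the canonical parameter of $X$. Then $t\in\dcl(c)$, so $t\in M^{\eq}$ and $t\in\bdd(e)$. If $g\in G_t$, then $ga\in X$, so $ga=y(a)$ for some copy $y\equiv_cm$. As $W^4=G_aW^4G_a$, \eqref{eq:four} gives $g\in W^4$. Thus $G_t\subseteq W^4$, and so $\cl_\sigma(G_t)\subseteq W^5$.

Suppose that $Vt$ is infinite for every $\sigma$-neighborhood $V$. Using the copies $mg$ with $g\in V$ and compactness, we see that $\{y(t)\colon y\mathrel{E}m\}$ is unbounded. This contradicts $t\in\bdd(e)$. So some $Vt$ is finite, and $\cl_\sigma(G_t)$ is $\sigma$-open by Lemma~\ref{lem:finite}.
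\end{proof}

\subsection{The criterion for minimality}
A sort $S$ is \emph{stably embedded} if every relation on $S$ that is definable with parameters from $M$ is definable with parameters from $S$. Let $\sigma_S$ be the topology of pointwise convergence on $S$, and let $N_S$ be its kernel. The following reformulation is standard and does not use simplicity.

\begin{lemma}\label{lem:se}
A sort $S$ is stably embedded if and only if $\sigma_S=\tau_{N_S}$.
\end{lemma}

\begin{proof}
An element of $G$ lies in $\cl_{\sigma_S}(G_a)$ if and only if it preserves every $G_a$-orbit on finite tuples from $S$. So this closure is the intersection of the stabilizers of the $a$-definable relations on $S$. All these stabilizers contain $G_a$, so finitely many of them suffice. Hence the closure is $\sigma_S$-open if and only if each $a$-definable relation on $S$ is definable over a finite tuple from $S$. Now apply Lemma~\ref{lem:open}.
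\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Part (1) follows from Proposition~\ref{prop:sub}. The conditions in (2) and (3) are necessary by Lemma~\ref{lem:se}. For their sufficiency, let $\sigma$ be a weak topology, and let $\mathcal S$ be the family of sorts $S$ with $\sigma_S\subseteq\sigma$. This family is closed under finite unions. By (1), $\sigma$ is the supremum of the topologies $\sigma_S$ for $S\in\mathcal S$.

If all sorts are stably embedded, then $\cl_{\sigma_S}(G_a)$ is $\sigma_S$-open for all $S$ and $a$. By Lemma~\ref{lem:open}, $\sigma$ is of the form $\tau_N$. This proves (3).

For (2), suppose that $\sigma$ is Hausdorff. The topologies $\tau_{N_S}$, $S\in\mathcal S$, form a directed family whose supremum refines $\sigma$ and so has trivial kernel. Let $a$ be a finite tuple meeting every $G$-orbit on $M$. By Lemma~\ref{lem:open}, $G_aN_S=G_a$ for some $S\in\mathcal S$. Since $N_S$ is normal, it is trivial. Thus $G$ acts faithfully on $S$, and by hypothesis $S$ is stably embedded. Hence $\tau=\sigma_S\subseteq\sigma$.
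\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wei}]
The trivial topology is $\tau_G$, so let $\sigma$ be a nontrivial weak topology. By Theorem~\ref{thm:simple}(1) there is a proper $\sigma$-open subgroup $G_t$, with $t\in M^{\eq}$. Weak elimination of imaginaries gives a tuple $d$ from $M$ with $t\in\dcl(d)$ and $d\subseteq\acl(t)$. It is nonempty because $G_t\neq G$. So some point of $M$ has a finite orbit under a $\sigma$-open subgroup. By transitivity this holds for every point, and by taking intersections it holds for every finite tuple. Lemmas~\ref{lem:finite} and~\ref{lem:open} show that $\sigma$ is of the form $\tau_N$.
\end{proof}

\section{The Weak Topologies of $\Aut(M_\prec)$}\label{sec:4}

\subsection{$\prec$-structures}
Fix a linear order $\prec$ on the set $\NN^+$ of positive integers. Recall that $\prec$ is \emph{scattered} if it has no suborder isomorphic to $(\mathbb{Q},<)$.

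\begin{definition}
A \emph{$\prec$-structure} is a set $A$ together with a strict partial order $<$ on its nonempty finite subsets, such that $X<Y$ implies $|X|\prec|Y|$.
\end{definition}

We regard $A$ as a relational structure with a relation $R_{ij}$ of arity $i+j$ for all $i,j\in\NN^+$. It holds of $(u,v)$ when $u$ and $v$ are injective tuples of lengths $i$ and $j$ that enumerate sets $X<Y$.

Let $B$ and $C$ be $\prec$-structures inducing the same structure on $A=B\cap C$. Their \emph{free amalgam} is the set $B\cup C$ with the transitive closure of the two given orders.

\begin{lemma}\label{lem:amalg}
The free amalgam is a $\prec$-structure having $B$ and $C$ as substructures. Suppose that $X<Y$ in it, and that $X\cup Y$ is contained neither in $B$ nor in $C$. Then one of $X,Y$ is contained in $B$, the other is contained in $C$, and $X<Z<Y$ for some $Z\subseteq A$.
\end{lemma}

\begin{proof}
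Cardinalities are $\prec$-increasing along any chain of given relations, so the transitive closure is a strict order of the required kind. Consider a shortest chain from $X$ to $Y$. Its steps alternate between $B$ and $C$, so its interior terms are subsets of $A$. A step between two subsets of $A$ belongs to both $B$ and $C$. Hence the chain has at most two steps, and it has only one if $X\cup Y$ is contained in $B$ or in $C$. All the assertions follow.
\end{proof}

The finite $\prec$-structures thus form a Fra\"iss\'e class with strong amalgamation. Let $M_\prec$ be its limit, and put $G_\prec=\Aut(M_\prec)$. A set of size $k$ carries only finitely many $\prec$-structures, and only the $R_{ij}$ with $i,j\leq k$ can hold on it. So $M_\prec$ is $\omega$-categorical and has quantifier elimination. The group $G_\prec$ is transitive. By strong amalgamation it has no algebraicity, that is, the stabilizer of a finite tuple has no finite orbit outside that tuple.

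Our goal in this section is the following dichotomy.

\begin{theorem}\label{thm:dich}
If $\prec$ is scattered, then the only weak topologies on $G_\prec$ are $\tau$ and the trivial topology. If $\prec$ is not scattered, then $G_\prec$ is not minimal.
\end{theorem}

From now on $M=M_\prec$ and $G=G_\prec$.

\subsection{Non-scattered orders}
Suppose that $(D,\prec)$ is isomorphic to $(\mathbb{Q},<)$ for some $D\subseteq\NN^+$. We imitate the familiar coarser topology on $\Aut(\mathbb{Q},<)$. For subsets $X<Y$ of $M$ with $|X|,|Y|\in D$, put
$$W(X,Y)=\{g\in G\colon X<gY\text{ and }X<g^{-1}Y\}.$$
These sets are symmetric $\tau$-neighborhoods of the identity, and $hW(X,Y)h^{-1}=W(hX,hY)$.

Given $X<Y$, choose $k\in D$ with $|X|\prec k\prec|Y|$. Extend the structure $X\cup Y$ by a disjoint set $Z$ of size $k$. The only new relations are $U<Z$ for $U\leq X$ and $Z<U$ for $Y\leq U$, where $U\subseteq X\cup Y$. This is a $\prec$-structure, so we can find such a set $Z$ in $M$. If $g,h\in W(X,Z)\cap W(Z,Y)$, then $X<gZ<ghY$, and likewise $X<(gh)^{-1}Y$. So $gh\in W(X,Y)$. It follows that the finite intersections of the sets $W(X,Y)$ form a basis of a weak topology $\sigma$.

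The topology $\sigma$ is Hausdorff. To see this, let $gb\neq b$, and choose $i\prec j$ in $D$. Take a set $Y$ of size $j$ with $b\in Y$ and $gb\notin Y$. Then $Y$ and $gY$ are distinct sets of the same size, so they are incomparable. As above, $M$ contains a set $X$ of size $i$, disjoint from $Y\cup gY$, such that for $U\subseteq Y\cup gY$ we have $X<U$ exactly when $Y\leq U$. Then $X<Y$ and $g\notin W(X,Y)$.

Finally, $\sigma\neq\tau$. Let $b\in M$, let finitely many pairs $X<Y$ be given, and let $A$ be a finite set containing $b$ and all of these sets. Take a disjoint duplicate $A'$ of $A$, and write $U'$ for the duplicate of $U\subseteq A$. On $A\cup A'$ declare
$$U<V,\qquad U<V',\qquad U'<V,\qquad U'<V'$$
whenever $U<V$ in $A$, and add no other relations. This is a $\prec$-structure, which we embed into $M$ over $A$. By homogeneity, some $g\in G$ sends each point of $A$ to its duplicate. For each given pair we have $X<gY$ and $gX<Y$, so $g\in W(X,Y)$. But $gb\neq b$. Hence $G_b$ is not $\sigma$-open.

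This proves the second assertion of Theorem~\ref{thm:dich}.

\subsection{Scattered orders}
Let $\sigma\neq\tau$ be a weak topology, and put $E=E_\sigma$. Call two copies \emph{disjoint} if their ranges are disjoint. We begin with a version of Neumann's lemma for neighborhoods.

\begin{lemma}\label{lem:neumann}
There are disjoint copies $x,y$ with $x\mathrel{E}y$.
\end{lemma}

\begin{proof}
First, $Wb$ is infinite for every point $b$ and every $\sigma$-neighborhood $W$. Otherwise $\cl_\sigma(G_b)$ is $\sigma$-open by Lemma~\ref{lem:finite}. It is contained in $WG_b$, so its orbit of $b$ is finite and $G_b$-invariant. As there is no algebraicity, this orbit is $\{b\}$. Thus $G_b$ is $\sigma$-open, and transitivity gives $\sigma=\tau$, a contradiction.

Next we show, by induction on $|A|$, that for all finite $A,B\subseteq M$ and every $\sigma$-neighborhood $W$ there is $g\in W$ with $gA\cap B=\varnothing$. The case $A=\varnothing$ is trivial, so let $a\in A$. Choose a $\sigma$-neighborhood $V$ with $VV\subseteq W$. Let $F\subseteq V$ be a finite set containing the identity and, for each $b\in B$, an element that moves $b$ out of $B$. Then $\bigcap_{f\in F}f^{-1}B=\varnothing$. By induction there is $h\in V$ such that $h(A\setminus\{a\})$ misses $\bigcup_{f\in F}f^{-1}B$. Choose $f\in F$ with $ha\notin f^{-1}B$. Then $g=fh$ is as required.

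Taking $A=B$, we see that every finite part of the desired type of $(x,y)$ is realized by a pair $(m,mg)$. Compactness finishes the proof.
\end{proof}

For disjoint copies $x,y$, call a relation $X<Y$ \emph{crossing} if $X\cup Y$ is contained in $x(M)\cup y(M)$ and meets both $x(M)$ and $y(M)$. Let $I(x,y)$ be the set of all pairs $(i,j)$ for which there is a crossing relation $X<Y$ with
$$i\preceq|X|\prec|Y|\preceq j.$$

\begin{lemma}\label{lem:free}
If $\prec$ is scattered, then there are disjoint copies $x,y$ with $x\mathrel{E}y$ and $I(x,y)=\varnothing$.
\end{lemma}

\begin{proof}
Consider the sets $I\subseteq\NN^+\times\NN^+$ such that $I(x,y)\subseteq I$ for some disjoint $E$-equivalent copies $x,y$. Such sets exist by Lemma~\ref{lem:neumann}. The condition $(i,j)\notin I(x,y)$ is expressed by a set of formulas in $x$ and $y$. So, by compactness, the family of these sets is closed under intersections of chains. Let $I$ be a minimal member, and choose $x,y$ with $I(x,y)=I$.

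By quantifier elimination and the saturation of $\MM$, there is a copy $z$ with $(y,z)\equiv(x,y)$ such that $x(M)\cup y(M)$ and $y(M)\cup z(M)$ are freely amalgamated over $y(M)$. Then $x$ and $z$ are disjoint, and $x\mathrel{E}z$.

Let $(i,j)\in I(x,z)$, as witnessed by a crossing relation $X<Z$. By Lemma~\ref{lem:amalg}, one of $X,Z$ is contained in $x(M)$ and the other in $z(M)$, and $X<Y<Z$ for some $Y\subseteq y(M)$. Each of these two relations is crossing for $(x,y)$ or for $(y,z)$. Since $I(y,z)=I$, the number $k=|Y|$ satisfies
\begin{equation}\label{eq:split}
i\prec k\prec j,\qquad (i,k)\in I,\qquad (k,j)\in I.
\end{equation}
In particular $(i,j)\in I$. Thus $I(x,z)\subseteq I$, and minimality gives $I(x,z)=I$.

Consequently, every pair $(i,j)\in I$ can be split as in \eqref{eq:split}. If $I$ were nonempty, repeated splitting would embed the dyadic rationals of the unit interval into $(\NN^+,\prec)$. So $I=\varnothing$.
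\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:dich}. Take $x,y$ as in Lemma~\ref{lem:free}, and let $g\in G$. The copies $xg$ and $y$ are also disjoint and have no crossing relations. By quantifier elimination $(xg,y)\equiv(x,y)$, so $xg\mathrel{E}y$ and hence $x\mathrel{E}xg$. By Proposition~\ref{prop:E}, $g$ lies in the kernel of $\sigma$. As $g$ was arbitrary, $\sigma$ is trivial. This establishes Theorem~\ref{thm:dich}.

\section{Proof of the Main Theorem}\label{sec:5}

The linear orders on $\NN^+$ form a Polish space, in which the scattered orders are a complete coanalytic set \cite[Section 33.A]{Kec}. It remains to transfer this to groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both classes are coanalytic by Proposition~\ref{prop:upper}. By Theorem~\ref{thm:dich}, $G_\prec$ is totally minimal if $\prec$ is scattered, and is not minimal otherwise. Each $G_\prec$ is oligomorphic and transitive, and has no algebraicity. So it suffices to realize the assignment ${\prec}\mapsto G_\prec$ by a Borel map into the space of closed subgroups of $S_\infty$.

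We build $M_\prec$ on $\NN$ as the union of a chain of finite structures on initial segments. Fix a list of all pairs consisting of a finite subset of $\NN$ and a finite structure extending it, with each pair repeated infinitely often. At each stage, check whether the current pair is a $\prec$-structure extending a substructure of the part already built. If so, realize it by a free amalgam. Each stage consults only finitely many values of $\prec$, so the map ${\prec}\mapsto M_\prec$ is continuous.

By homogeneity, $G_\prec$ meets the basic open set $\{g\in S_\infty\colon ga=b\}$ if and only if $a\mapsto b$ is a partial isomorphism of $M_\prec$. This is a Borel condition on $\prec$. Hence the map ${\prec}\mapsto G_\prec$ is Borel.
\end{proof}

\end{document}
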